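\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teo}{Theorem}
\newtheorem{pro}{Proposition}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\theoremstyle{definition}
\newtheorem{rem}{Remark}
\newtheorem{exa}{Example}
\newcommand{\F}{\mathbb{F}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\w}{\mathrm{w}}
\newcommand{\ps}{{\perp_s}}
\newcommand{\one}{\mathbf{1}}

\title[Shorter stabilizer codes]{Shorter stabilizer codes from a sharp Steane-like enlargement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Stabilizer codes; Steane enlargement; CSS codes; deflation; BCH codes}

\begin{document}

\begin{abstract}
We strengthen the Steane-like enlargement of Galindo, Hernando and Ruano. The new version uses fewer qudits, applies to any two nested pairs of codes, and has a distance bound that is sharp over every finite field. It implies that a $q$-ary dual-containing code of distance $d>q$ gives a stabilizer code with the dimension and distance of its CSS code and $\lceil d/q\rceil$ fewer qudits. We obtain codes with parameters $[[125,63,\geq 12]]_2$ and $[[126,42,\geq 16]]_2$, which improve the codes $[[127,63,\geq 12]]_2$ and $[[127,41,16]]_2$ given by earlier enlargements.
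\end{abstract}

\maketitle

\section*{Introduction and preliminaries}

Many good quantum codes are stabilizer codes built from classical linear codes, and the CSS construction \cite{CS,St96} is the simplest way to build them. Steane \cite{St99} showed that a binary CSS code gains dimension when its classical code lies in a suitable larger one. Cohen, Encheva and Litsyn \cite{CEL} bounded the distance of the enlarged code by a second generalized Hamming weight. Hamada \cite{Ham} and Ling, Luo and Xing \cite{LLX} treated all finite fields, and Galindo, Hernando and Ruano \cite{GHR} allowed two different starting codes. We show that these enlargements are often longer than necessary, and we determine the hypotheses and the distance bound that the procedure requires.

Let $q$ be a prime power. We write $\wt$ for the Hamming weight, $u\cdot v$ for the Euclidean product on $\F_q^n$ and $C^\perp$ for the corresponding dual. On $\F_q^{2n}$ we use the symplectic product $(u|v)\cdot_s(u'|v')=u\cdot v'-v\cdot u'$, with dual $S^\ps$, and the weight $\w(u|v)=\mathrm{card}\{i \mid (u_i,v_i)\neq(0,0)\}$. The weight of a set is the least weight of its nonzero words. All codes are $\F_q$-linear, and $S\subseteq\F_q^{2n}$ is \emph{dual-containing} if $S^\ps\subseteq S$.

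\begin{teo}\label{stab}\cite{AK,KKKS}
A dual-containing code $S\subseteq\F_q^{2n}$ of dimension $n+k$ gives an $[[n,k,d]]_q$ stabilizer code, pure to $\w(S)$. Here $d=\w(S\setminus S^\ps)$ if $k>0$, and $d=\w(S)$ if $k=0$.
\end{teo}

Throughout, $C_1\subseteq C_2$ and $\hat C_1\subseteq\hat C_2$ are nonzero codes in $\F_q^n$, and $C_3=C_2+\hat C_2$. The parameters of $C_i$ and $\hat C_i$ are $[n,k_i,d_i]$ and $[n,\hat k_i,\hat d_i]$. The result we improve is the following.

\begin{teo}\label{old}\cite[Theorem 3]{GHR}
Suppose that $C_1^\perp\subseteq\hat C_1$, $C_2=C_1+D$ and $\hat C_2=\hat C_1+D$, where $\dim D\geq2$ and $(C_1+\hat C_1)\cap D=\{0\}$. Then there is an $[[n,k_2+\hat k_1-n,\geq\min\{d_1,\hat d_1,M\}]]_q$ stabilizer code, where $M=\lceil(d_2+\hat d_2+d_3)/2\rceil$ for $q=2$, and $M=d_3+\lceil\max\{d_2,\hat d_2\}/q\rceil$ for $q>2$.
\end{teo}

Christensen and Geil \cite{CG} later applied Steane's enlargement to further evaluation codes. Very recently, Galindo, Hernando and Sastriques-Guardiola \cite{GHS} found the exact orthogonality condition it needs when $C_1=\hat C_1$ and $C_2=\hat C_2$. All these constructions keep the length $n$.

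The known rules that reduce the length have a cost. Puncturing a pure code gives $[[n-1,k+1,d-1]]_q$ \cite{CRSS,KKKS}. Rains' shortening \cite{Rains} gives $[[n-s,k-s,d]]_q$, for special values of $s$. For CSS codes, Grassl \cite{Gr} obtains $[[n-2,k,d-1]]_q$. Gundersen et al.\ \cite{GCGPW,GCPW} study the freedom in puncturing, and a more general operation called deflation, which can save distance in favourable cases.

To state our main result, set $\ell=k_2-k_1$, $\hat\ell=\hat k_2-\hat k_1$, $\ell_3=k_3-\dim(C_1+\hat C_1)$ and
\begin{equation}\label{B}
g=\min\{\ell,\hat\ell,\ell_3\},\qquad
B=\max\left\{d_2,\ \hat d_2,\ \left\lceil\frac{d_2+\hat d_2+(q-1)d_3}{q}\right\rceil\right\}.
\end{equation}
Set $\varepsilon=1$ if $C_2=C_1+D$ and $\hat C_2=\hat C_1+D$ for a one-dimensional code $D\not\subseteq C_1+\hat C_1$, and $\varepsilon=0$ otherwise.

\begin{teo}\label{main}
Suppose that $C_1^\perp\subseteq\hat C_1$, and let $s=0$ or $2\leq s<\min\{B,n\}$. Then there is a stabilizer code with parameters
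\[
\left[\left[\,n-s,\ k_1+\hat k_1+g-\varepsilon-n,\ \geq\min\{d_1,\hat d_1,B-s\}\,\right]\right]_q,
\]
which is pure to $\min\{d_1,\hat d_1,B-s\}$.
\end{teo}

Under the hypotheses of Theorem \ref{old} we have $g=\dim D$ and $\varepsilon=0$. Also $B\geq M$, because $d_3\leq\min\{d_2,\hat d_2\}$. So the case $s=0$ contains Theorem \ref{old}, with a larger bound and no common complement $D$. The main gain comes from $s\geq2$: any excess of at least two of $B$ over $\min\{d_1,\hat d_1\}$ can be spent on deleting qudits, with no loss of dimension or of the distance bound. This has content even when nothing is enlarged.

\begin{cor}\label{css}
Let $C$ be an $[n,k,d_0]$ code over $\F_q$ with $C^\perp\subseteq C$, and let $[[n,2k-n,d]]_q$, $d\geq d_0$, be its CSS code. For $2\leq s\leq\lceil d_0/q\rceil$ there is an $[[n-s,2k-n,\geq d]]_q$ stabilizer code. If $q=2$ and $d\geq3$, there is an $[[n-2,2k-n,\geq d]]_2$ stabilizer code, whatever the value of $d_0$.
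\end{cor}

Section \ref{sec:enl} finds the largest enlargement of two nested pairs. It also replaces $C_1^\perp\subseteq\hat C_1$ by a necessary and sufficient condition (Theorem \ref{orth}, proved in the appendix). Section \ref{sec:del} proves Theorem \ref{main} and Corollary \ref{css}. It deduces that stabilizer codes have strictly larger asymptotic rate than the CSS codes of dual-containing codes, at every relative distance where the latter rate is positive. Section \ref{sec:sharp} shows that $B$ and $\lceil d_0/q\rceil$ are sharp for the procedure, and Section \ref{sec:good} gives examples.

\section{Enlargements of two nested pairs of codes}\label{sec:enl}

\subsection{Rank and weight}

The \emph{rank} of a word $(u|v)$ is the dimension of the span of $u$ and $v$. When $(u_i,v_i)\neq(0,0)$, exactly one of the $q+1$ elements $u_i$ and $v_i+\lambda u_i$, $\lambda\in\F_q$, is zero. This gives the standard identity
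\begin{equation}\label{avg}
q\,\w(u|v)=\wt(u)+\sum_{\lambda\in\F_q}\wt(v+\lambda u),
\end{equation}
whose binary case underlies \cite{St99,CEL,GHR}.

We call $S$ an \emph{enlargement} if $C_1\times\hat C_1\subseteq S\subseteq C_2\times\hat C_2$ and every word of rank one in $S$ lies in $C_1\times\hat C_1$. The codes in \cite{St99,Ham,GHR} are of this kind.

\begin{pro}\label{weight}
Every word of rank two in $C_2\times\hat C_2$ has weight at least $B$. Hence every enlargement $S$ satisfies $\w(S)\geq\min\{d_1,\hat d_1,B\}$.
\end{pro}
\begin{proof}
If $(u|v)$ has rank two, then $u\in C_2$, $v\in\hat C_2$ and the $q-1$ vectors $v+\lambda u\in C_3$, $\lambda\neq0$, are all nonzero. Apply \eqref{avg} and the inequality $\w(u|v)\geq\max\{\wt(u),\wt(v)\}$. The other nonzero words of $S$ lie in $C_1\times\hat C_1$.
\end{proof}

\subsection{The largest enlargement}

Let $U,\hat U$ be finite-dimensional spaces over $\F_q$ and $R$ a subspace of $U\oplus\hat U$. For $\lambda\neq0$ put $R_\lambda=\{(x,\lambda y)\mid(x,y)\in R\}$. Denote by $\mathcal F(R)$ the family of the $q+1$ subspaces $U$, $\hat U$ and $R_\lambda$, repetitions allowed. We call $R$ \emph{exceptional} if $\dim U=\dim\hat U=\dim R=1$ and $R\neq U,\hat U$. In that case $\mathcal F(R)$ consists of all the lines of a plane.

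\begin{lem}\label{avoid}
Put $e=1$ if $R$ is exceptional and $e=0$ otherwise.
\begin{enumerate}
\item The largest dimension of a subspace $\Gamma$ with $\Gamma\cap W=\{0\}$ for all $W\in\mathcal F(R)$ is $\min_W\operatorname{codim}W-e$.
\item The least codimension lost is the same for supplements: the largest codimension of a subspace $\Lambda$ with $\Lambda+W=U\oplus\hat U$ for all $W\in\mathcal F(R)$ is $\min_W\dim W-e$.
\end{enumerate}
\end{lem}
\begin{proof}
The annihilators of the members of $\mathcal F(R)$ form the family attached to the annihilator of $R$, and the latter is exceptional exactly when $R$ is. So (2) follows from (1). Put $t=\min_W\operatorname{codim}W$. The upper bound in (1) and the exceptional case are clear. We assume that $R$ is not exceptional and $t\geq1$, and we construct $\Gamma$ of dimension $t$.

A finite space $V$ is not covered by proper subspaces $W_0,\dots,W_q$ if $\operatorname{codim}W_q\geq2$. Indeed, a hyperplane containing $W_0$ leaves out $(1-1/q)|V|$ vectors, each $W_i$ contains at most $(1-1/q)|W_i|$ of them, and $\sum_{i\geq1}|W_i|<|V|$.

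Suppose first that some member of $\mathcal F(R)$ has codimension greater than $t$. If $\Gamma$ meets all members trivially and $\dim\Gamma<t$, the subspaces $W+\Gamma$ are proper and one of them has codimension at least two. A vector outside their union extends $\Gamma$, so we reach dimension $t$.

Otherwise $\dim U=\dim\hat U=\dim R=t$. Take a basis of $R$ of the form
\[
(x_i,y_i)\ \ (i\leq c),\qquad(x_i,0)\ \ (c<i\leq c+a),\qquad(0,y_i)\ \ (c+a<i\leq t),
\]
where the last two groups are bases of $R\cap U$ and $R\cap\hat U$. The $x_i$ occurring here are independent, and so are the $y_i$. Complete them to bases $x_1,\dots,x_t$ of $U$ and $y_1,\dots,y_t$ of $\hat U$. Let $\Gamma$ be the graph of an isomorphism $A:U\to\hat U$. It meets $U$ and $\hat U$ trivially. It meets $R_\lambda$ trivially when the vectors
\[
Ax_i-\lambda y_i\ \ (i\leq c),\qquad Ax_i\ \ (c<i\leq c+a),\qquad y_i\ \ (c+a<i\leq t)
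\]
are independent. If $c=t$, then $t\geq2$, and we give $A$ the companion matrix of an irreducible polynomial of degree $t$, as in \cite{Ham}. If $c<t$, we set $Ax_i=y_{i+1}$ for $i\leq c$, $Ax_{c+1}=y_1$, and $Ax_i=y_i$ for $i>c+1$. The vectors above are then $y_{i+1}-\lambda y_i$ for $i\leq c$, one of $y_1$ and $y_{c+1}$, and $y_i$ for $i>c+1$. They are independent for every $\lambda\neq0$.
\end{proof}

\begin{pro}\label{largest}
The largest dimension of an enlargement is $k_1+\hat k_1+g-\varepsilon$. If $C_1^\perp\subseteq\hat C_1$, every code containing $C_1\times\hat C_1$ is dual-containing.
\end{pro}
\begin{proof}
Put $U=C_2/C_1$ and $\hat U=\hat C_2/\hat C_1$, and let $R$ be the image of $\{(u,u)\mid u\in C_2\cap\hat C_2\}$. The words of rank at most one in $C_2\times\hat C_2$ have the form $(u|0)$, $(0|v)$, or $(u|\lambda u)$ with $\lambda\neq0$ and $u\in C_2\cap\hat C_2$. So an intermediate code $S$ is an enlargement exactly when $S/(C_1\times\hat C_1)$ meets each member of $\mathcal F(R)$ trivially. The codimensions of $U$, $\hat U$ and $R$ are $\hat\ell$, $\ell$ and
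\[
\ell+\hat\ell-\dim(C_2\cap\hat C_2)+\dim(C_1\cap\hat C_1)=\ell_3 .
\]
Moreover, $R$ is exceptional exactly when $\ell=\hat\ell=\ell_3=1$ and some $u\in C_2\cap\hat C_2$ lies outside $C_1\cup\hat C_1$. Taking $D=\langle u\rangle$, this is the condition $\varepsilon=1$. Now apply Lemma \ref{avoid}.

For the second claim, $S^\ps\subseteq(C_1\times\hat C_1)^\ps=\hat C_1^\perp\times C_1^\perp\subseteq C_1\times\hat C_1\subseteq S$.
\end{proof}

\begin{exa}
For $q=3$, $d_2=\hat d_2=6$ and $d_3=5$, Theorem \ref{old} has $M=7$, whereas $B=8$. Enlargements by one dimension also become possible. If $C_1=\hat C_1$, $C_2=C_1+\langle u\rangle$ and $\hat C_2=C_1+\langle v\rangle$, with $u,v$ independent modulo $C_1$, then $g=1$ and $\varepsilon=0$.
\end{exa}

\subsection{Results without the inclusion $C_1^\perp\subseteq\hat C_1$}

Put $H=C_1^\perp$, $\hat H=\hat C_1^\perp$, $H_0=H\cap\hat H$ and $N=H_0\cap C_1\cap\hat C_1$. Let $r$ be the rank of the Euclidean product on $H\times\hat H$, and $c$ its rank on $H_0\times H_0$. Thus $r=0$ means that $C_1^\perp\subseteq\hat C_1$.

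\begin{teo}\label{orth}
A dual-containing enlargement exists if and only if the following three conditions hold.
\begin{enumerate}
\item[(a)] $C_2^\perp\subseteq\hat C_1$ and $\hat C_2^\perp\subseteq C_1$.
\item[(b)] $\dim H_0-\dim N=r$.
\item[(c)] We have neither $c=r=1$, nor $c=r=2$ with $h\cdot h=0$ for all $h\in H_0$.
\end{enumerate}
Its largest dimension is then $k_1+\hat k_1+g-\varepsilon'$. Here $\varepsilon'=1$ if $\ell=\hat\ell=\ell_3=r+1$ and $N\not\subseteq C_2^\perp\cup\hat C_2^\perp$, and $\varepsilon'=0$ otherwise.
\end{teo}

For $C_1=\hat C_1$ and $C_2=\hat C_2$ this recovers the criterion of \cite{GHS}. The proof, given in the appendix, uses the following result from that paper.

\begin{lem}\label{adj}\cite[Corollary 2.9]{GHS}
Let $J$ be a nonsingular symmetric matrix over $\F_q$. There is a matrix $X$ without eigenvalues in $\F_q$ such that $XJ$ is symmetric, except exactly when $J$ has size one, or $q$ is even and $J$ has size two and zero diagonal.
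\end{lem}

Theorem \ref{main} needs only the case $J=I_s$, $s\geq2$, which can be seen as follows. For a suitable $\alpha\in\F_{q^s}^*$, the form $\mathrm{Tr}(\alpha xy)$ on $\F_{q^s}$ has an orthonormal basis over $\F_q$: take $\alpha=1$ if $q$ is even, and make the discriminant a square if $q$ is odd. In that basis, multiplication by an element outside $\F_q$ has a symmetric matrix without eigenvalues in $\F_q$.

\section{Deleting coordinates from an enlargement}\label{sec:del}

\subsection{Deflation}

Fix a set $P$ of $s<n$ coordinates. For $x\in\F_q^{2n}$, let $x_P\in\F_q^{2s}$ be its part on $P$ and $\bar x\in\F_q^{2(n-s)}$ the remaining part. Given codes $S\subseteq\F_q^{2n}$ and $L=L^\ps\subseteq\F_q^{2s}$, put
\[
S_L=\{\bar x\mid x\in S,\ x_P\in L\}.
\]
This operation is a case of the deflation of \cite{GCPW}, and for a general code it may lower the distance by $s$. We include the proof of its basic properties.

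\begin{pro}\label{deflate}
Let $S$ be dual-containing, and suppose that no nonzero $x\in S$ has $x_P\in L$ and $\bar x=0$. Then $(S_L)^\ps=(S^\ps)_L$. In particular $S_L$ is dual-containing, and $\dim S_L=\dim S-s$.
\end{pro}
\begin{proof}
Let $\tilde L=\{x\mid x_P\in L,\ \bar x=0\}$ and $T=\{x\in S\mid x_P\in L\}=S\cap\tilde L^\ps$. By hypothesis $S\cap\tilde L=\{0\}$. Hence $T^\ps=S^\ps\oplus\tilde L$, so $\dim T=\dim S-s$, and $x\mapsto\bar x$ is injective on $T$.

A word $y$ lies in $(S_L)^\ps$ exactly when its extension by zero on $P$ lies in $T^\ps=S^\ps+\tilde L$. This happens exactly when $y=\bar x$ for some $x\in S^\ps$ with $x_P\in L$.
\end{proof}

\subsection{Results on stabilizer codes}

The light words of an enlargement have rank one, so we choose an $L$ that has no words of rank one. For $s\geq2$, Lemma \ref{adj} provides a symmetric $s\times s$ matrix $K$ without eigenvalues in $\F_q$. Put
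\[
L=\{(z|zK)\mid z\in\F_q^s\}.
\]
Then $L=L^\ps$ because $K$ is symmetric, and every nonzero word of $L$ has rank two. Restricting a word cannot increase its rank. Therefore
\begin{equation}\label{key}
x_P\in L\quad\Longrightarrow\quad x_P=0\ \text{ or }\ x\text{ has rank two.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Proposition \ref{largest} gives a dual-containing enlargement $S$ of dimension $k_1+\hat k_1+g-\varepsilon$. For $s=0$ apply Proposition \ref{weight} and Theorem \ref{stab}.

Let $s\geq2$, take any set $P$ of size $s$, and let $x\in S$ be nonzero with $x_P\in L$. If $x_P=0$, then $\w(\bar x)=\w(x)\geq\min\{d_1,\hat d_1,B\}$. Otherwise $x$ has rank two by \eqref{key}, so $\w(\bar x)\geq B-s>0$. Thus Proposition \ref{deflate} applies, and $\w(S_L)\geq\min\{d_1,\hat d_1,B-s\}$. Since $\dim S_L-(n-s)=\dim S-n$, Theorem \ref{stab} concludes the proof.
\end{proof}

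The same argument applies to the enlargements of Theorem \ref{orth}. So Theorem \ref{main} holds under (a)--(c) in place of $C_1^\perp\subseteq\hat C_1$, with $\varepsilon'$ in place of $\varepsilon$.

\begin{proof}[Proof of Corollary \ref{css}]
Take all four codes equal to $C$, so that $S=C\times C$ and $B=d_0+\lceil d_0/q\rceil$. If $d=d_0$, the first claim is Theorem \ref{main}.

Suppose $d>d_0$. Then $C\neq C^\perp$ and $d=\wt(C\setminus C^\perp)$. By Proposition \ref{deflate}, a word of $S_L\setminus(S_L)^\ps$ equals $\bar x$ for some $x=(u|v)\in S\setminus S^\ps$ with $x_P\in L$. If $x_P=0$, its weight is at least $d$. Otherwise the $q+1$ vectors on the right of \eqref{avg} are nonzero words of $C$. At most one of them lies in $C^\perp$, since any two of them span $\langle u,v\rangle$. Hence $\w(x)\geq d+\lceil d_0/q\rceil$ and $\w(\bar x)\geq d$.

For the last claim it remains to treat $q=2$ and $d_0\leq2<d$. The self-orthogonal code $C^\perp$ then contains a word of weight two, and all words of $C$ have equal entries on its support. So $C$ is the direct sum of $\{00,11\}$ and a dual-containing code of length $n-2$, whose CSS code has the required parameters.
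\end{proof}

\begin{exa}\label{mds}
Take the $[7,4,3]$ Hamming code, $s=2$ and $K=\left(\begin{smallmatrix}0&1\\1&1\end{smallmatrix}\right)$. Corollary \ref{css} turns the $[[7,1,3]]_2$ code into a $[[5,1,3]]_2$ code. Likewise, the extended Hamming code gives $[[6,0,4]]_2$, and the two ternary Golay codes give $[[9,1,5]]_3$ and $[[10,0,6]]_3$. These known parameters attain the quantum Singleton bound $n-k\geq2(d-1)$ \cite{Rains}. So no construction can save more than $\lceil d_0/q\rceil$ qudits in these cases.
\end{exa}

For $0<\delta<1$, let $\rho(\delta)$ be the supremum of $\limsup\,(2k/n-1)$ over sequences of $[n,k,d]$ codes over $\F_q$ that contain their duals and satisfy $n\to\infty$ and $\liminf d/n\geq\delta$. Let $\rho^*(\delta)$ be the analogous supremum of $\limsup k/n$ for $[[n,k,d]]_q$ stabilizer codes. The two functions can be compared without knowing either of them.

\begin{cor}\label{asym}
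If $\rho(\delta)>0$, then
\[
\rho^*(\delta)\ \geq\ \rho^*\!\left(\frac{\delta}{1-\delta/q}\right)\ \geq\ \frac{\rho(\delta)}{1-\delta/q}\ >\ \rho(\delta).
\]
\end{cor}
\begin{proof}
Apply Corollary \ref{css} with $s=\lceil\min\{d,\delta n\}/q\rceil$ to each sufficiently long code of a sequence. Then $s/n\to\delta/q$, while the dimension is unchanged and the distance is at least $d$.
\end{proof}

\begin{rem}
For a binary CSS code given by two different codes with $d_1=\hat d_1$, Theorem \ref{main} removes $\lceil d_3/2\rceil$ qubits provided that the distance $d_3$ of $C_1+\hat C_1$ is at least three. We do not know whether an analogue of Corollary \ref{asym} holds for all CSS codes, including those with small $d_3$.
\end{rem}

\section{Sharpness of the bounds}\label{sec:sharp}

The next lemma lets us disregard orthogonality when building examples.

\begin{lem}\label{pad}
Given positive integers $n_0$ and $b$, there are a code $V\subseteq\F_q^{n_0}\times\F_q^{n_1}$ containing $\F_q^{n_0}\times\{0\}$, and a linear map $\phi:V\to\F_q^{n_0}$ with $\phi(x,0)=x$, with the following properties. Write $X^+=\phi^{-1}(X)$ for codes $X\subseteq\F_q^{n_0}$.
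\begin{enumerate}
\item $(X^+)^\perp\subseteq Y^+$ for all $X$ and $Y$.
\item Each word of $V$ outside $\F_q^{n_0}\times\{0\}$, and each nonzero word of $(X^+)^\perp$, has weight greater than $b$ on the last $n_1$ coordinates.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\mathcal E$ be the narrow-sense BCH code of length $q^m-1$ and designed distance $b+1$, with $m$ even and $b+1\leq q^{m/2}-1$. It contains its dual \cite{AKS}. It also contains the all-one vector $\one$, and $\one\cdot\one=-1$. Put $V=\F_q^{n_0}\times\mathcal E^{n_0}$ and $\phi(x,y_1,\dots,y_{n_0})=(x_i+\one\cdot y_i)_i$. Then $(X^+)^\perp$ consists of the words
\[
(h,\ h_1\one+z_1,\ \dots,\ h_{n_0}\one+z_{n_0}),\qquad h\in X^\perp,\ z_i\in\mathcal E^\perp .
\]
These lie in $\ker\phi$, which proves (1). Since $\ker\phi$ meets $\F_q^{n_0}\times\{0\}$ trivially, (2) follows from $\wt(\mathcal E)>b$.
\end{proof}

\begin{teo}\label{sharp}
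The following two statements hold for every $q$.
\begin{enumerate}
\item Let $\ell\geq2$, $\delta_2\geq\hat\delta_2\geq\delta_3\geq1$ and $\delta_2\geq2$. Let $\beta$ be the value of $B$ in \eqref{B} at $(\delta_2,\hat\delta_2,\delta_3)$. There are codes as in Theorem \ref{old}, with $\dim D=\ell$, $d_2\geq\delta_2$, $\hat d_2\geq\hat\delta_2$, $d_3\geq\delta_3$ and $d_1,\hat d_1>\beta$, such that every code $S$ between $C_1\times\hat C_1$ and $C_2\times\hat C_2$ of dimension at least $k_2+\hat k_1$ gives a stabilizer code of distance at most $\beta$.
\item Let $d\geq8$. There are a code $C\supseteq C^\perp$ with $\wt(C)\geq d$ and a set $P$ of $\lceil d/q\rceil+1$ coordinates such that, for every $L=L^\ps$, the code $(C\times C)_L$ gives a stabilizer code of distance less than $d$.
\end{enumerate}
\end{teo}
\begin{proof}
(1) Choose nonnegative integers $m_\infty\leq\beta-\delta_2$, $m_0\leq\beta-\hat\delta_2$ and $m_\lambda\leq\beta-\delta_3$, $\lambda\in\F_q^*$, with sum $\beta$. This is possible because, by \eqref{B}, the upper bounds are nonnegative and add up to at least $\beta$. Exchanging $m_0$ and $m_1$ if necessary, assume $m_0\leq m_1$.

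Let $u,v\in\F_q^\beta$ have $m_\infty$ coordinates where $(u_i,v_i)=(0,1)$, and $m_\lambda$ coordinates where $(u_i,v_i)=(1,\lambda)$, for each $\lambda\in\F_q$. Then $\wt(u)\geq\delta_2$, $\wt(v)\geq\hat\delta_2$, and all nontrivial combinations of $u$ and $v$ have weight at least $\delta_3$. Moreover $\wt(v)\geq\beta/2$, and $2\wt(u)>\beta$ because $\beta\leq\lceil3\delta_2/2\rceil<2\delta_2$.

Let $D$ be a code of dimension $\ell$ and distance greater than $\beta$. Pick a generator $e_j$ for each one-dimensional subspace of $D$, and fix a nonzero $e\in D$. For each $j$, place a copy $u^j,v^j$ of $u,v$ on a new block of $\beta$ coordinates. Define
\[
C_1=\langle u^j-e\rangle_j,\qquad\hat C_1=\langle v^j-e_j\rangle_j,\qquad C_2=C_1+D,\qquad\hat C_2=\hat C_1+D .
\]
The vectors $u^j,v^j$ are independent modulo $D$, so $(C_1+\hat C_1)\cap D=\{0\}$. The bounds on $d_2$, $\hat d_2$ and $d_3$ hold block by block. A nonzero word of $C_1$ has a nonzero part in $D$ or involves at least two blocks. A nonzero word of $\hat C_1$ has a nonzero part in $D$ or involves at least three blocks. Hence $d_1,\hat d_1>\beta$.

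Replace the four codes by their images under $X\mapsto X^+$, with $b=\beta$, and $D$ by $D\times\{0\}$. By Lemma \ref{pad}, all the above properties persist, and now $C_1^\perp\subseteq\hat C_1$.

The quotient of $C_2\times\hat C_2$ by $C_1\times\hat C_1$ is $D\oplus D$, and the image of $S$ has dimension at least $\ell$. This image therefore contains a nonzero element $(\mu e,\nu e_j)$ of the $(\ell+1)$-dimensional space $\langle e\rangle\oplus D$. So $S$ contains $(\mu u^j|\nu v^j)$. This word has weight at most $\beta$, and it lies outside $C_1\times\hat C_1\supseteq S^\ps$.

(2) Put $t=\lceil d/q\rceil$ and $s=t+1<d$. In a nonconstant vector $y\in\F_q^s$, each symbol occurs at most $t$ times. As $qt\geq d$, we can extend $y$ to $y'\in\F_q^d$ with the same property. Consider the vectors $u^y=(\one,0)$ and $v^y=(y',\one)$ of length $d+t$. Their nontrivial combinations have weight at least $d$.

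Place these pairs so that they all share the first $s$ coordinates, which form $P$. For $q\geq3$, let them be disjoint elsewhere. For $q=2$, let them share the first $d$ coordinates and be disjoint elsewhere. Let $C$ be their span. For $q\geq3$, a combination involving two or more pairs has weight at least $2(d-s)\geq d$, because $d\geq8$. For $q=2$ all the $u^y$ coincide, and a combination involving two or more of the $v^y$ has weight at least $2t\geq d$. So $\wt(C)\geq d$. Replace $C$ by $C^+$, with $b=d$. Proposition \ref{deflate} applies to $C\times C$ because $s<d$.

Since $\dim L=s$, the code $L$ contains a nonzero word $(\mu\one|y)$. If $y$ is nonconstant, this is the part on $P$ of $x=(\mu u^y|v^y)$. If $y=\nu\one$, it is the part on $P$ of $x=(\mu u|\nu u)$, where $u$ is any of the vectors $u^{y}$ above. In both cases $0<\w(\bar x)\leq d+t-s=d-1$. By Proposition \ref{deflate} and Lemma \ref{pad}(2), the nonzero words of $((C\times C)_L)^\ps$ have weight greater than $d$, so $\bar x$ is not one of them.
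\end{proof}

These are worst-case statements. For particular codes, a careful choice of the enlargement or of $P$ may do better.

\section{Some good quantum codes}\label{sec:good}

For $3\leq2t+1\leq2^{\lceil m/2\rceil}-1$, the extended binary primitive BCH code $\mathcal B_t$ correcting $t$ errors has parameters $[2^m,2^m-1-mt,\geq2t+2]$ and contains its dual \cite{St99,CEL}. Let $1\leq t'\leq t$, and apply Theorem \ref{main} to $C_1=\hat C_1=\mathcal B_t$ and $C_2=\hat C_2=\mathcal B_{t'}$. Here $g=m(t-t')$, $\varepsilon=0$ and $B\geq3t'+3$. Whenever $s=3t'-2t+1\geq2$, we obtain a code with parameters
\[
[[\,2^m-s,\ 2^m-2-m(t+t'),\ \geq2t+2\,]]_2 .
\]
From the same classical codes, Theorem \ref{old} gives this dimension and distance with length $2^m$. Table \ref{tab} lists some cases. Every entry satisfies $2^{n-k+2}<3^{d-1}\binom{n}{d-1}$, so it exceeds the Gilbert--Varshamov bound of Feng and Ma \cite{FM}.

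\begin{table}[ht]
\centering
\begin{tabular}{||c|c|c|c|c||}
\hline\hline
$t$&$t'$&$s$&$m=7$&$m=8$\\
\hline\hline
2&2&3&$[[125,98,\geq6]]$&$[[253,222,\geq6]]$\\\hline
3&3&4&$[[124,84,\geq8]]$&$[[252,206,\geq8]]$\\\hline
4&3&2&$[[126,77,\geq10]]$&$[[254,198,\geq10]]$\\\hline
5&4&3&$[[125,63,\geq12]]$&$[[253,182,\geq12]]$\\\hline
6&5&4&$[[124,49,\geq14]]$&$[[252,166,\geq14]]$\\\hline
7&5&2&$[[126,42,\geq16]]$&$[[254,158,\geq16]]$\\
\hline\hline
\end{tabular}
\caption{Stabilizer codes over $\F_2$ from Theorem \ref{main}}
\label{tab}
\end{table}

The code $[[125,63,\geq12]]_2$ is two qubits shorter than the code $[[127,63,\geq12]]_2$ of \cite{GHR}. The code $[[126,42,\geq16]]_2$ has smaller length and larger dimension than the code $[[127,41,16]]_2$, which is reported in \cite{GHS} to improve the tables \cite{tables}. To our knowledge it is therefore a record. We make no such claim for the other entries. They have not been checked against the current version of \cite{tables}, and many entries with $d\leq13$ were recently improved by computer search \cite{Gi}.

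\section*{Appendix}

We prove Theorem \ref{orth}. If $S$ is a dual-containing enlargement, then $\hat C_2^\perp\times C_2^\perp\subseteq S^\ps\subseteq S$. The code on the left is spanned by words of rank one, so it lies in $C_1\times\hat C_1$. Hence (a) is necessary, and we assume it from now on.

Put $U=H/C_2^\perp$, $\hat U=\hat H/\hat C_2^\perp$ and $E=U\oplus\hat U$. Let $R\subseteq E$ be the image of $\{(h,h)\mid h\in H_0\}$. The Euclidean product identifies $E$ with the dual of $(C_2/C_1)\oplus(\hat C_2/\hat C_1)$. A pair $(h,h')\in H\times\hat H$ annihilates all words $(u|\lambda u)$, $u\in C_2\cap\hat C_2$, exactly when $h+\lambda h'\in C_2^\perp+\hat C_2^\perp$, that is, when its class lies in $R_{-1/\lambda}$. So $\mathcal F(R)$ consists of the annihilators of the subspaces in the proof of Proposition \ref{largest}. In particular $\dim U=\ell$, $\dim\hat U=\hat\ell$ and $\dim R=\ell_3$.

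To an intermediate code $S$ attach $\Lambda=S^\perp/(C_2^\perp\times\hat C_2^\perp)\subseteq E$, where $S^\perp$ is the Euclidean dual. Then $S$ is an enlargement exactly when
\begin{equation}\label{supp}
\Lambda+W=E\quad\text{for all }W\in\mathcal F(R).
\end{equation}
By (a), the symplectic product descends to $E$, and it vanishes on each member of $\mathcal F(R)$. The map $(h|h')\mapsto(h'|-h)$ preserves this product and sends $S^\perp$ to $S^\ps$. So $S$ is dual-containing exactly when $\Lambda$ is totally isotropic.

The radical of $E$ is $E_0=U_0\oplus\hat U_0$, where $U_0=(H\cap\hat C_1)/C_2^\perp$ and $\hat U_0=(\hat H\cap C_1)/\hat C_2^\perp$. The space $R_0=R\cap E_0$ is the image of $N$. Denote by primes the images in the symplectic space $E'=E/E_0$, which has dimension $2r$. We have $\dim R'=\dim H_0-\dim N$.

Suppose that $\Lambda$ is totally isotropic and satisfies \eqref{supp}. Then $\Lambda'$ and $W'$ span $E'$ and have dimension at most $r$. So they are complementary and have dimension $r$, which shows that (b) is necessary. It also shows that a sum of an element of $\Lambda$ and an element of $W$ lies in $E_0$ only when both terms do. Assuming (b), we thus get two objects:
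\begin{enumerate}
\item[(i)] a subspace $\Lambda_0=\Lambda\cap E_0$ that spans $E_0$ together with each member of $\mathcal F(R_0)$;
\item[(ii)] a totally isotropic $\Lambda'\subseteq E'$ complementary to each member of $\mathcal F(R')$.
\end{enumerate}
Conversely, given (i) and (ii), the sum $\Lambda$ of $\Lambda_0$ and an $r$-dimensional lift of $\Lambda'$ is totally isotropic and satisfies \eqref{supp}.

The codimension of $\Lambda$ in $E$ is $r$ plus that of $\Lambda_0$ in $E_0$. The spaces $U_0$, $\hat U_0$ and $R_0$ have dimensions $\ell-r$, $\hat\ell-r$ and $\ell_3-r$, and $R_0$ is exceptional exactly when $\varepsilon'=1$. By Lemma \ref{avoid}(2), the largest codimension of $\Lambda$ is $g-\varepsilon'$. This is the stated dimension, since $\dim S=k_1+\hat k_1+\operatorname{codim}\Lambda$. It remains to prove that (ii) exists exactly when (c) holds.

The spaces $U'$ and $\hat U'$ are dual to each other. Put $A=R'\cap U'$ and $\hat A=R'\cap\hat U'$, of dimensions $a$ and $\hat a$. They are orthogonal. Take a basis of $A$, extend it to a basis of the annihilator of $\hat A$ and then to one of $U'$, and give $\hat U'$ the dual basis. Write vectors of $E'$ as $(x_1,x_2,x_3|y_1,y_2,y_3)$, with blocks of lengths $a$, $r-a-\hat a$ and $\hat a$.

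Isotropy forces $x_3=0$ and $y_1=0$ on $R'$. Modulo $A\oplus\hat A$, the space $R'$ is totally isotropic of dimension $r-a-\hat a$ in the coordinates $(x_2|y_2)$, and it meets both axes trivially. Therefore
\[
R'=\{(x_1,x_2,0\,|\,0,x_2J,y_3)\}
\]
for a nonsingular symmetric matrix $J$. In these coordinates, the Euclidean product on $H_0$ is given by $J$ on the block $x_2$. So $J$ has size $c$, and $c=r-a-\hat a$. Also, $h\cdot h=0$ for all $h\in H_0$ exactly when $J$ is alternating.

A totally isotropic complement of both $U'$ and $\hat U'$ has the form $\{(x|xK)\}$, with $K$ symmetric and nonsingular. It is complementary to $R'_\lambda$ exactly when
\begin{equation}\label{det}
K_{a+c}-\lambda\,\mathrm{diag}(0_a,J)\ \text{ is nonsingular,}
\end{equation}
where $K_{a+c}$ is the leading block of $K$ of size $a+c$.

If $J$ is not one of the exceptions of Lemma \ref{adj}, take $K=\mathrm{diag}(I_a,XJ,I_{\hat a})$ with $X$ as in that lemma. If $J$ is an exception and $a=\hat a=0$, which is precisely the failure of (c), no $K$ exists. Indeed, $X=KJ^{-1}$ would contradict the lemma.

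Finally, let $J$ be an exception and $a+\hat a>0$. Exchanging the two pairs of codes if necessary, assume $a\geq1$. Let $K$ be the identity outside the block formed by the last coordinate of $x_1$ and the coordinates of $x_2$. On that block let $K$ have ones on the antidiagonal and zeros elsewhere. The corresponding block of the matrix in \eqref{det} is
\[
\begin{pmatrix}0&1\\1&*\end{pmatrix}\qquad\text{or}\qquad\begin{pmatrix}0&0&1\\0&1&*\\1&*&0\end{pmatrix},
\]
according as $c=1$ or $c=2$. It has determinant $-1$ for every $\lambda$, so \eqref{det} holds. \qed

\end{document}
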